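\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sel}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A binomial law for fair division]{A binomial law for fair division with multiple pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We divide $k$ cakes into $n$ pieces each, and let each of $p\ge n$ players take a favorite selection of one piece from every cake. We show that the best guarantee on the number of players using each piece is the one predicted by random choice. Let $\pi$ be the probability that a binomial variable $\Bin(p,1/n)$ falls outside an interval around its mean. If $k\pi$ is small, then some division keeps all these numbers in the interval. If $k\pi$ is large, then for suitable preferences no division does. The two conditions differ by a factor polynomial in $p/n+\ln k$. In particular we determine asymptotically, for every $n$, how many employees are needed to cover $n$ shifts on each of $k$ days without envy. The bound $n(1+\ln k)$ of Nyman, Su and Zerbib turns out to be asymptotically sharp for large $n$, and their pool of $k(n-1)+1$ candidates is not needed to reach it asymptotically. The lower bounds come from labelings of a product of simplices in which labels that meet at a point behave like independent samples.
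\end{abstract}

\maketitle

\section{Introduction}

Suppose that a manager has to split each of $k$ days into $n$ shifts, and that every worker will then sign up for the schedule she likes best. How many workers does it take before the days can be split so that no shift is left vacant? And if $n$ guests each help themselves to one of $n$ slices from every one of $k$ cakes, how much competition for a single slice must the host be prepared for?

For $k=1$ the answers are classical: $n$ players can always be made to choose $n$ different pieces \cite{Stromquist,Woodall,Su}. With several cakes, what a player wants from one cake may depend on what she gets from another. Cloutier, Nyman and Su \cite{CNS} showed that a perfect division can then fail to exist, already for $n=k=2$. Later work recovered positive results by leaving out some pieces or some players \cite{LMC,NSZ,ABBSZ}.

For shifts, Nyman, Su and Zerbib \cite{NSZ}, building on Aharoni, Holzman and Zerbib \cite{AHZ}, proved that any pool of $k(n-1)+1$ candidates contains at most $n(1+\ln k)$ who cover all shifts of some division, and that $n$ are enough if $k=2$. Recently Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO} proved a colorful covering theorem for polytopes which, applied to the cube, shows that any $\lfloor\log_2k\rfloor+2$ players suffice when $n=2$. A related line of work on approximate equilibria bounds the excess demand for indivisible goods \cite{Budish,NV}.

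These existence proofs find a fractional solution by topology and then round it. The logarithm in \cite{NSZ} is the loss in Lov\'asz's rounding of fractional covers. It is not clear that such a loss is necessary, since we are free to choose among all divisions and need not round a bad one. We know of no earlier example in which the number of employees needed, divided by $n$, is unbounded. In this paper we show that the loss is real, and we determine it for a general family of requirements.

We use the model of \cite{NSZ}. A \emph{division} is a point $x=(x_{i,s})$ of $P(n,k)=(\Delta_{n-1})^k$, where $x_{i,s}$ is the length of piece $s$ of cake $i$. A \emph{selection} is an element $e$ of $\Sel=[n]^k$; it uses piece $e_i$ of cake $i$. A \emph{preference} specifies at each division a nonempty set of \emph{acceptable} selections, the player's favorites. We require that for each selection, the divisions at which it is acceptable form a closed set. We consider two kinds of players.
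\begin{enumerate}
\item A \emph{hungry} player never accepts a selection that uses an empty piece.
\item A \emph{lazy} player accepts only selections that use an empty piece in every cake that has one, and she is indifferent among the empty pieces of a cake.
\end{enumerate}
The first kind models goods, and the second models shifts or rents. An \emph{envy-free assignment} consists of a division and an acceptable selection for each player. The \emph{load} of a piece is the number of players whose selections use it.

Here are our results. If $p$ players chose selections uniformly at random, each load would have the binomial distribution $\Bin(p,1/n)$. The main theorem says that this distribution also governs the worst case.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge1$ and $p\ge n\ge2$, and let $\ell\le p/n\le u$ be integers. Let the players be all hungry or all lazy, with $\ell\ge1$ in the lazy case. Put
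\[
\pi=\Pr\big(\Bin(p,1/n)\notin[\ell,u]\big),\qquad M=1+\frac pn+\ln k .
\]
\begin{enumerate}
\item[(a)] If $k\pi\le M^{-C}$, then any $p$ players have an envy-free assignment in which all $kn$ loads lie in $[\ell,u]$.
\item[(b)] If $k\pi\ge M^{C}$, then there is a preference such that $p$ players who all have this preference have no such assignment.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section \ref{sec:upper} and part (b) in Section \ref{sec:lower}. The threshold involves the number $k$ of cakes and not the number $kn$ of pieces, and $n$ may be arbitrarily large or small compared with $k$. Since the players in (b) are identical, it does not help to choose them from a larger pool. The gap between (a) and (b) is a factor $k^{o(1)}$ whenever $p/n=k^{o(1)}$.

Our first corollary answers the manager's question.

\begin{corollary}\label{shifts}
There is an absolute constant $C'$ such that the following holds for all $n\ge2$ and $k\ge3$. Any
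\[
p\ge\frac{\ln k+C'\ln\ln k}{\ln\frac n{n-1}}
\]
lazy employees have an envy-free assignment covering all $n$ shifts on each of $k$ days. On the other hand, there is an unlimited pool of lazy candidates from which no
\[
p\le\frac{\ln k-C'\ln\ln k}{\ln\frac n{n-1}}
\]
have such an assignment. The same statements hold for hungry players.
\end{corollary}

Thus the answer is $(1+o(1))\,n\ln k$ when $n$ and $k$ both tend to infinity, and this many arbitrary employees suffice, in place of a pool of about $kn$. For $n=2$ we obtain a KKM cover of the $k$-cube, by sets indexed by its vertices, in which any $\log_2k-O(\log\log k)$ sets with a common point are indexed by vertices of one facet. So the covering theorem of \cite{MO} is asymptotically sharp for the cube.

The second corollary answers the host's question, and also treats larger crowds.

\begin{corollary}\label{sharing}
Let $k\to\infty$, and let $n\ge2$ depend on $k$ in any way.
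\begin{enumerate}
\item[(a)] For $n$ hungry players, the smallest maximum load that can always be achieved is
$(1+o(1))\min\{n,\ \ln k/\ln\ln k\}$.
\item[(b)] Suppose that $\lambda=p/n$ satisfies $\lambda/\ln k\to\infty$ and $\lambda=k^{o(1)}$. For $p$ hungry or $p$ lazy players, the smallest $t$ such that all loads can always be kept within $t$ of $\lambda$ is
$(1+o(1))\sqrt{2\lambda(1-1/n)\ln k}$.
\end{enumerate}
\end{corollary}

Both corollaries are proved in Section \ref{sec:cor}.

The preferences in Theorem \ref{main}(b) use the full generality of the model. In particular, our lower bounds do not apply to the more restrictive interval problems of \cite{AHZ,MO}. However, a nearly logarithmic loss persists for ordinary tenants who maximize value minus rent.

\begin{theorem}\label{money}
Let $r\ge2$ and $k\ge2(2r)^r$, and consider $k$ buildings with two rooms each. There is a valuation $v:[2]^k\to\{0,1\}$ such that, whatever the rents, $r$ tenants who each choose a selection maximizing $v$ minus its total rent leave some room vacant.
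\end{theorem}

So at least $(1-o(1))\ln k/\ln\ln k$ such tenants are needed. The proof is in Section \ref{sec:money}. We do not know whether the factor $\ln\ln k$ can be removed for these preferences.

The main new tool is Theorem \ref{sampling}. It gives labelings of $P(n,k)$ in which any few labels that meet at a point have the extreme behavior expected of independent random selections. We show that sets of selections with this behavior form a highly connected complex, and then map the space of divisions into that complex.

\section{Preliminaries in probability and topology}

We use the following standard facts; see \cite{AS} for the first two.

\begin{lemma}[Chernoff bounds]\label{chernoff}
Let $S$ be a sum of independent random variables with values in $[0,R]$, and let $0<\varepsilon\le1$. If $0<\mu\le\Ex S$, then $\Pr(S<(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/(2R)}$. If $\mu=\Ex S$, then $\Pr(|S-\mu|>\varepsilon\mu)\le2e^{-\varepsilon^2\mu/(3R)}$.
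\end{lemma}

\begin{lemma}[Lov\'asz local lemma]\label{lll}
Consider finitely many events, each of probability at most $q$, and each mutually independent of all but at most $d$ of the events, counting itself. If $qd\le1/e$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{hoeffding}
If $S$ is a sum of $p$ independent Bernoulli variables and $f$ is convex, then $\Ex f(S)\le\Ex f(\Bin(p,\Ex S/p))$.
\end{lemma}

The next lemma is a version of the theorem of Beck and Fiala \cite{BF}. Iterative rounding of this kind is also used for market equilibria in \cite{NV}. A \emph{list} is a sequence of selections, with repetitions allowed.

\begin{lemma}\label{beckfiala}
Let $\mu_1,\dots,\mu_p$ be probability distributions on $\Sel$, and let $Q$ be a positive integer. There are $p$ lists of length $Q$, the $j$th with entries in $\supp\mu_j$, such that for every piece $(i,s)$ the total number of entries using it is within $2k$ of $Q\sum_j\mu_j\{e\mid e_i=s\}$.
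\end{lemma}

\begin{proof}
Start with the variables $\xi_{j,e}=Q\mu_j(e)$, and freeze a variable whenever it is an integer. Suppose that $F>0$ variables are not frozen. For each $j$ with an unfrozen variable, impose the condition that $\sum_e\xi_{j,e}$ stay equal to $Q$. Such a $j$ has at least two unfrozen variables, so these are at most $F/2$ equations. For each piece used by more than $2k$ unfrozen variables, impose the condition that the sum of the variables using it stay constant. A selection uses $k$ pieces, so these are fewer than $F/2$ equations. We can therefore move the unfrozen variables along a line, respecting all equations, until one more becomes an integer.

Repeat until all variables are integers, and put $\xi_{j,e}$ copies of $e$ in list $j$. Every variable has been rounded up or down. The sum for a piece changed only after at most $2k$ of its variables were left unfrozen.
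\end{proof}

A nonempty simplicial complex $L$ is \emph{$N$-conic} if for every set $W$ of at most $N$ vertices there is a vertex $v$ such that $\sigma\cup\{v\}\in L$ for all faces $\sigma\subseteq W$. The following theorem is proved in Barmak's appendix to \cite{Farber}; see also \cite{BarmakFarber}, and \cite{HMM} for an earlier statement of the same kind.

\begin{theorem}[Barmak]\label{conic}
For $D\ge1$, every $2D$-conic simplicial complex is $(D-1)$-connected.
\end{theorem}

\section{Random-like labelings of polytopes}\label{sec:sampling}

Let $\Delta(\Sel)$ be the simplex of probability vectors on $\Sel$. For $y\in P(n,k)$ and $G\subseteq[n]$, write $y_i(G)=\sum_{s\in G}y_{i,s}$ and
\[
B(y)=\{e\in\Sel\mid y_{i,e_i}>0\text{ for all }i\}.
\]
We regard $y_i$ as a probability distribution on the pieces of cake $i$.

Fix integers $1\le m\le r$ and real numbers $\kappa>0$ and $0<\theta<1$. A \emph{test at $y$} consists of a set $A\subseteq[k]$ with $|A|\ge\kappa$ and, for each $i\in A$, a set $G_i\subseteq[n]$ with $y_i(G_i)\ge\theta$. A set $E\subseteq\Sel$ \emph{passes} the test if for all $e^1,\dots,e^r\in E$, not necessarily distinct, there is an $i\in A$ such that $e^j_i\in G_i$ for at least $m$ indices $j$.

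If $\kappa\Pr(\Bin(r,\theta)\ge m)$ is large, then $r$ independent samples from $y_1\times\dots\times y_k$ are very likely to have such an $i$. The next theorem turns this into a statement about a continuous labeling.

\begin{theorem}\label{sampling}
Let $Y\subseteq P(n,k)$ be a compact polyhedron of dimension at most $D$, where $D\ge1$. Assign a test at $y$ to each of some of the points $y\in Y$, in an arbitrary way. Suppose that
\begin{equation}\label{hyp}
\kappa\Pr\big(\Bin(r,\theta)\ge m\big)>32r^4\ln(2D+2).
\end{equation}
Then there is a continuous map $g:Y\to\Delta(\Sel)$ such that for each $y\in Y$ there is a point $y'\in Y$ for which
\begin{enumerate}
\item $\supp g(y)\subseteq B(y')\subseteq B(y)$, and
\item $\supp g(y)$ passes the test assigned to $y'$, if there is one.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\eta>0$ so small that $\theta'=\theta-2n\eta$ is positive and \eqref{hyp} holds with $\theta'$ in place of $\theta$. Each $y\in Y$ has the open neighborhood
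\[
U(y)=\{z\in Y\mid\|z-y\|_\infty<\eta,\ B(z)\supseteq B(y)\}.
\]
Since $\dim Y\le D$, there are a finite open cover $(V_t)$ of $Y$, in which no point lies in more than $D+1$ sets, and points $y^t\in Y$ with $V_t\subseteq U(y^t)$. Let $\mathcal N$ be the nerve of this cover. Call $t$ \emph{tested} if $y^t$ has been assigned a test.

\medskip
\noindent\emph{Step 1: the complexes.}
Let $t$ be tested, with test $(A,(G_i))$. For a multiset $\tau$ of at most $r$ selections, let $c_i(\tau)$ count its members $e$ with $e_i\in G_i$. With $\psi(h)=\max\{h-m+1,0\}$, define
\[
\Phi_t(\tau)=\sum_{i\in A}\Ex\,\psi\big(c_i(\tau)+\Bin(r-|\tau|,\theta')\big).
\]
This is a potential of the type used in the method of conditional expectations \cite{AS}. Each summand lies in $[0,r]$, and $\Phi_t(\emptyset)>32r^4\ln(2D+2)$ by the choice of $\eta$.

For a nonempty face $\rho$ of $\mathcal N$, put $B_\rho=\bigcap_{t\in\rho}B(y^t)$. Let $L_\rho$ consist of the sets $\sigma\subseteq B_\rho$ such that
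\begin{equation}\label{face}
\Phi_t(\tau)\ge\Big(1-\frac1{2r}\Big)^{|\tau|}\Phi_t(\emptyset)
\end{equation}
for every tested $t\in\rho$ and every multiset $\tau$ of at most $r$ members of $\sigma$. Then $L_\rho$ is a simplicial complex, and $L_{\rho'}\subseteq L_\rho$ whenever $\rho'\supseteq\rho$.

Inequality \eqref{face} gives $\Phi_t(\tau)\ge\Phi_t(\emptyset)/2>0$. When $|\tau|=r$, this means that $c_i(\tau)\ge m$ for some $i\in A$. So every face of $L_\rho$ passes the tests of all tested $t\in\rho$.

\medskip
\noindent\emph{Step 2: each $L_\rho$ is $2D$-conic.}
Pick $z\in\bigcap_{t\in\rho}V_t$, and write $B_\rho=S_1\times\dots\times S_k$. If $s\notin S_i$, then $y^t_{i,s}=0$ for some $t\in\rho$, and so $z_{i,s}<\eta$. Hence $z_i(S_i)\ge1-n\eta>0$. Choose a random $e\in B_\rho$ with independent coordinates, where $e_i$ has the distribution $z_i$ conditioned on $S_i$. For each set $G_i$ in the test of an index $t\in\rho$,
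\[
\Pr(e_i\in G_i)\ge z_i(G_i)-n\eta\ge y^t_i(G_i)-2n\eta\ge\theta'.
\]

Let $W$ be a set of at most $2D$ vertices of $L_\rho$, possibly empty. Fix a tested $t\in\rho$, a multiset $\tau$ whose members form a face of $L_\rho$ contained in $W$, and an integer $a$ with $1\le a\le r-|\tau|$. Let $\tau+ae$ be $\tau$ with $a$ copies of $e$ added. We claim that
\begin{equation}\label{drift}
\Ex\,\Phi_t(\tau+ae)\ge\Phi_t(\tau).
\end{equation}
Indeed, the $i$th summand of $\Phi_t(\tau+ae)$ is $f(a\zeta)$, where $\zeta$ is the indicator of $e_i\in G_i$ and
\[
f(h)=\Ex\,\psi\big(c_i(\tau)+h+\Bin(r-|\tau|-a,\theta')\big).
\]
The function $f$ is nondecreasing and convex. If $\zeta_1,\dots,\zeta_a$ are independent Bernoulli variables of mean $\theta'$, then
\[
\Ex f(a\zeta)\ge\frac1a\sum_{j=1}^a\Ex f(a\zeta_j)\ge\Ex f(\zeta_1+\dots+\zeta_a).
\]
The last expression is the $i$th summand of $\Phi_t(\tau)$, which proves \eqref{drift}.

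The summands of $\Phi_t(\tau+ae)$ are independent and lie in $[0,r]$. Moreover $\Phi_t(\tau)>16r^4\ln(2D+2)$. By Lemma \ref{chernoff},
\[
\Pr\Big(\Phi_t(\tau+ae)<\Big(1-\frac1{2r}\Big)\Phi_t(\tau)\Big)
\le\exp\Big(-\frac{\Phi_t(\tau)}{8r^3}\Big)<(2D+2)^{-2r}.
\]
A pair $(\tau,a)$ can be encoded by a word of length $r$ in the elements of $W$, a symbol for $e$, and a blank. So there are at most $(D+1)(2D+2)^r\le(2D+2)^{2r}$ triples $(t,\tau,a)$, and some $e$ avoids all these events.

For this $e$, inequality \eqref{face} passes from $\tau$ to $\tau+ae$. Thus $\sigma\cup\{e\}\in L_\rho$ for every face $\sigma\subseteq W$, including $\sigma=\emptyset$. Hence $L_\rho$ is $2D$-conic, and by Theorem \ref{conic} it is $(D-1)$-connected.

\medskip
\noindent\emph{Step 3: the map.}
Realize each $L_\rho$ as a subcomplex of $\Delta(\Sel)$. The simplices of the barycentric subdivision of $\mathcal N$ are the chains $\rho_0\subset\dots\subset\rho_d$ of nonempty faces, where $d\le D$. We construct a continuous map $h:\mathcal N\to\Delta(\Sel)$ that sends each such simplex into $L_{\rho_0}$.

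Send the vertex $\rho$ to any vertex of $L_\rho$, and proceed by induction on $d$. Every subchain starts with a superset of $\rho_0$, so the boundary of the simplex is already mapped into $L_{\rho_0}$. This boundary is a sphere of dimension at most $D-1$. By Step 2, the map extends over the simplex inside $L_{\rho_0}$.

Let $\chi:Y\to\mathcal N$ be given by a partition of unity subordinate to $(V_t)$, and put $g=h\circ\chi$. For $y\in Y$, the point $\chi(y)$ lies in a simplex $\rho_0\subset\dots\subset\rho_d$ with $\rho_d\subseteq\{t\mid y\in V_t\}$. Then $\supp g(y)$ is a face of $L_{\rho_0}$. Take $t\in\rho_0$ and $y'=y^t$. Step 1 gives (2) and the first inclusion in (1). The second inclusion holds because $y\in U(y^t)$.
\end{proof}

\section{Dividing cakes with balanced loads}\label{sec:upper}

In this section and the next, $\lambda=p/n$ and $X=\Bin(p,1/n)$. The parameter $M$ of Theorem \ref{main} is at least $2$, so increasing it to a fixed constant only changes $C$. We may therefore assume that $M$ is any number with $M\ge1+\lambda+\ln k$ that exceeds a suitable absolute constant. For such $M$ we prove the theorem with $C=25$. All implied constants are absolute.

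We begin with a fractional solution. Averaging the choices of the players is a standard device, and \cite{MO} combines it with one round of independent sampling.

\begin{proposition}\label{fractional}
For any $p$ hungry or $p$ lazy players there are a division $x$ and probability distributions $\mu_1,\dots,\mu_p$ on $\Sel$ such that $\mu_j$ is supported on selections acceptable to player $j$ at $x$, and $\sum_j\mu_j\{e\mid e_i=s\}=\lambda$ for every piece $(i,s)$.
\end{proposition}

\begin{proof}
Identify selections with the vertices of $P=P(n,k)$. Let $\Gamma(x)\subseteq P$ be the Minkowski average, over the players, of the convex hulls of their acceptable selections at $x$. For $d\in P$, let $R(d)$ be the set of $x\in P$ that minimize $\langle x,d\rangle$ in the hungry case, or maximize it in the lazy case. Both correspondences have closed graphs and nonempty convex values. Kakutani's fixed point theorem gives $x$ and $d$ with $d\in\Gamma(x)$ and $x\in R(d)$.

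Suppose that cake $i$ has an empty piece. In the hungry case $d_i$ vanishes on that piece, so $x_i$ is supported on zeros of $d_i$. This is impossible, because $d_i$ is supported on nonempty pieces. In the lazy case $d_i$ is supported on empty pieces, so it attains its maximum only on empty pieces. This contradicts $x\in R(d)$.

Hence no piece is empty. It follows that each $d_i$ is constant, that is, $d_{i,s}=1/n$ for all $i$ and $s$.
\end{proof}

Sampling from the $\mu_j$ and taking a union bound would require $kn\pi$ to be small. To remove the factor $n$ we first make the distributions sparse. Repeated use of the local lemma for this purpose is known from packing problems; see \cite{LLRS}.

\medskip
\noindent{\bf Theorem \ref{main}(a).} \emph{If $k\pi\le M^{-25}$, then any $p$ players have an envy-free assignment with all loads in $[\ell,u]$.}

\begin{proof}
Fix $x$ and $\mu_1,\dots,\mu_p$ from Proposition \ref{fractional}. Suppose that every player has a list of $Q$ selections acceptable at $x$. Define the \emph{weight} of a piece as $1/Q$ times the total number of entries using it. If all weights are at most $M$, then a piece occurs in the lists of at most $MQ$ players, and each of these lists involves at most $kQ$ pieces. So when the players sample independently from their lists, an event concerning one piece is mutually independent of the events concerning all but $kMQ^2$ pieces.

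Apply Lemma \ref{beckfiala} with $Q_1=\lceil4kM\rceil$. We obtain lists of length $Q_1$ in which all weights are within $1/(2M)$ of $\lambda$, and hence lie in $[1/2,M]$.

Next, let each player form a new list from $Q_2=\lceil96M^4\rceil$ independent uniform draws from her old one. By Lemma \ref{chernoff}, the weight of a given piece changes by more than $1/(2M)$ with probability at most
\[
2\exp\big(-Q_2/(12M^3)\big)\le2e^{-8M}.
\]
Since $kMQ_1^2=O(M^3e^{3M})$, Lemma \ref{lll} applies. We obtain lists of length $Q_2$ in which all weights are within $1/M$ of $\lambda$.

Finally, let each player choose one entry of her new list uniformly at random. Consider a piece of weight $\lambda'$, and let $X'=\Bin(p,\lambda'/p)$. Let $f(c)$ be the distance from $c$ to $[\ell,u]$. By Lemma \ref{hoeffding}, the load of the piece lies outside $[\ell,u]$ with probability at most $\Ex f(X')$.

For integers $0\le c\le\min\{p,8M\}$ we have $f(c)\le8M$. As $\lambda\ge1$ and $p-\lambda\ge p/2$, we also have
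\[
\frac{\Pr(X'=c)}{\Pr(X=c)}=\Big(\frac{\lambda'}{\lambda}\Big)^c\Big(\frac{p-\lambda'}{p-\lambda}\Big)^{p-c}\le e^{10}.
\]
For $c>8M$ we have $f(c)\le c$ and $\Pr(X'=c)\le(eM/c)^c\le e^{-c}$. Therefore $\Ex f(X')=O(M\pi+Me^{-8M})$. Multiplying by $kMQ_2^2=O(kM^9)$ gives
\[
O\big(M^{10}k\pi+M^{10}e^{-7M}\big),
\]
which is less than $1/e$. By Lemma \ref{lll}, some outcome has all loads in $[\ell,u]$.
\end{proof}

Lemma \ref{beckfiala} with $Q=1$ shows that the loads can always be kept within $2k$ of $\lambda$. The binomial law therefore breaks down when $\lambda$ is much larger than $k^2$, and some dependence of $M$ on $\lambda$ is unavoidable.

\section{Forcing unbalanced loads}\label{sec:lower}

We first convert labelings into preferences. Call a continuous map $F:P(n,k)\to\Delta(\Sel)$ \emph{admissible} if $\supp F(x)\subseteq B(x)$ for all $x$. Declare $e$ acceptable at $x$ if $F(x)_e$ is a largest coordinate of $F(x)$. This defines a hungry preference whose acceptable selections at $x$ lie in $\supp F(x)$.

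\begin{lemma}\label{lazy}
Let $\ell\ge1$. If $p$ players with a common hungry preference have no envy-free assignment with all loads in $[\ell,u]$, then the same is true for some common lazy preference.
\end{lemma}

\begin{proof}
Let $H_e$ be the closed set of divisions at which the hungry preference accepts $e$. Let $P^\circ$ be the set of divisions without empty pieces, and define $\varphi:P^\circ\to P^\circ$ by
\[
\varphi(x)_{i,s}=\frac{1/x_{i,s}}{\sum_{s'}1/x_{i,s'}}.
\]
Let $C_e$ be the closure of $\varphi^{-1}(H_e)$ in $P(n,k)$. These sets cover $P(n,k)$, and $C_e\cap P^\circ=\varphi^{-1}(H_e)$.

We claim that if $x\in C_e$ and $x_{i,s}=0$, then $x_{i,e_i}=0$. Take $x^t\to x$ with $\varphi(x^t)\in H_e$. Passing to a subsequence, we may assume that $\varphi(x^t)\to y\in H_e$. If $x_{i,e_i}>0$, then $\varphi(x^t)_{i,e_i}\le x^t_{i,s}/x^t_{i,e_i}\to0$. So $y_{i,e_i}=0$, which is impossible for a hungry preference.

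Now accept $e'$ at $x$ if there is an $e$ such that $x\in C_e$ and $x_{i,e'_i}=0$ for all $i$ with $e'_i\ne e_i$. This is a closed condition, and by the claim it defines a lazy preference. At a division with an empty piece, some nonempty piece has load $0<\ell$. At $x\in P^\circ$, the acceptable selections are those of the hungry preference at $\varphi(x)$.
\end{proof}

\noindent{\bf Theorem \ref{main}(b).} \emph{If $k\pi\ge M^{25}$, then there is a preference such that $p$ players who all have it have no envy-free assignment with all loads in $[\ell,u]$.}

\begin{proof}
By Lemma \ref{lazy} it suffices to find an admissible map $F$ such that, for every $x$, any $p$ selections from $\supp F(x)$ give some piece a load outside $[\ell,u]$.

We have $\Pr(X>8M)\le e^{-8M}\le1/k\le\pi/2$. So there is an integer $c\notin[\ell,u]$ with $0\le c\le8M$ and $\Pr(X=c)\ge\pi/(18M)$. In particular,
\begin{equation}\label{point}
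k\Pr(X=c)\ge M^{23}.
\end{equation}
Put $w=\lceil100M^2\rceil$.

\medskip
\noindent\emph{Few pieces: $n<w^2$.}
Apply Theorem \ref{sampling} with $Y=P(n,k)$, $D=k(n-1)$, $r=p$ and $\kappa=k$. Every point gets a test with $A=[k]$, as follows.
\begin{itemize}
\item If $c>u$, let $G_i$ consist of one longest piece of cake $i$, and take $\theta=1/n$ and $m=c$.
\item If $c<\ell$, let $G_i$ consist of all pieces of cake $i$ but one shortest piece, and take $\theta=1-1/n$ and $m=p-c$.
\end{itemize}
In both cases $1\le m\le p$ and $\Pr(\Bin(r,\theta)\ge m)\ge\Pr(X=c)$. Since $p=O(M^5)$ and $\ln(2D+2)=O(M)$, the right side of \eqref{hyp} is $O(M^{21})$. So \eqref{hyp} follows from \eqref{point}.

The map $F=g$ is admissible. Any $p$ selections from $\supp F(x)$ give some piece a load of at least $c$ in the first case, and of at most $c$ in the second.

\medskip
\noindent\emph{Many pieces: $n\ge w^2$.}
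Here $p$ may be too large for \eqref{hyp}, so we break a division into smaller ones. Put $K=kw$ and $J=\lceil n/w\rceil$, so that $J\ge w$. Let $Y$ be the union of the faces of $P(n,k)$ of dimension less than $K$.

Identify every cake with $[0,1]$, so that a division $x$ cuts cake $i$ into consecutive intervals $I_{i,1},\dots,I_{i,n}$. List the $k(n-1)$ cuts of all cakes together, with multiplicity, as $z_1\le\dots\le z_{k(n-1)}$. Put $z_0=0$, and $z_t=1$ for $t>k(n-1)$. The \emph{windows}
\[
W_j=[z_{(j-1)K},z_{jK}],\qquad j=1,\dots,J,
\]
cover $[0,1]$, have disjoint interiors, and depend continuously on $x$. A window of positive length defines a division $y^j=y^j(x)$ by
\[
y^j_{i,s}=|I_{i,s}\cap W_j|/|W_j|.
\]
Its interior contains fewer than $K$ cuts, so $y^j\in Y$. Also $B(y^j)\subseteq B(x)$.

We will obtain $g:Y\to\Delta(\Sel)$ from Theorem \ref{sampling} with $D=K$, and put
\[
F(x)=\sum_{j:\,|W_j|>0}|W_j|\,g(y^j(x)).
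\]
Since $g$ is bounded, $F$ is continuous even where a window shrinks to a point. So $F$ is admissible. Whenever $p$ players choose selections from $\supp F(x)$, we \emph{attach} each player to one window $W_j$ of positive length such that $\supp g(y^j)$ contains her selection.

To check \eqref{hyp} we use the following estimate. If $N\ge64M^2$ and $N\beta=\lambda(1+O(M^{-2}))$, then
\begin{equation}\label{poisson}
\Pr\big(\Bin(N,\beta)=c\big)=\Theta\big(e^{-\lambda}\lambda^c/c!\big).
\end{equation}
Indeed, as $c\le8M$ and $1\le\lambda\le M$, we have $\frac12\le N(N-1)\cdots(N-c+1)/N^c\le1$, $(N\beta/\lambda)^c=e^{O(1)}$ and $(1-\beta)^{N-c}=e^{-\lambda+O(1)}$.

Estimate \eqref{poisson} applies to $X$. It also applies to $\Bin(r,\beta)$ whenever $r\ge w-1$, $r=\lambda w(1+O(1/w))$ and $\beta=1/(w+O(1))$. For such $r$ and $\beta$, and for $\kappa=\Omega(k/M^3)$, inequality \eqref{point} gives
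\begin{equation}\label{check}
\kappa\Pr\big(\Bin(r,\beta)=c\big)=\Omega(M^{20}),
\end{equation}
while $32r^4\ln(2K+2)=O(M^{13})$. This will imply \eqref{hyp} in both remaining cases.

\medskip
\noindent\emph{Case 1: $c>u$.}
Take
\[
r=\lceil p/J\rceil,\qquad m=c,\qquad\theta=\frac1{w+1},\qquad\kappa=\frac k{w+1}.
\]
Then \eqref{hyp} follows from \eqref{check} with $\beta=\theta$.

Let $y\in Y$ have $n_i$ nonempty pieces in cake $i$. Since $\sum_i(n_i-1)<kw$, more than $k/(w+1)$ cakes have $n_i\le w+1$. Let $A$ be the set of these cakes, and let $G_i$ consist of one longest piece of cake $i$. This assigns a test to every point of $Y$.

Given $p$ selections from $\supp F(x)$, some window $W_j$ has at least $r$ players attached. The set $\supp g(y^j)$ passes a test, so at least $c$ of these players use a common piece. Its load exceeds $u$.

\medskip
\noindent\emph{Case 2: $c<\ell$.}
Take
\[
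r=\Big\lfloor\frac p{J-1}\Big\rfloor,\qquad m=r-c,\qquad\theta=1-\frac1{w-5},\qquad\kappa=\frac kr.
\]
Then \eqref{hyp} follows from \eqref{check} with $\beta=1-\theta$.

Call a piece \emph{inner} in $y\in Y$ if it is nonempty and is neither the first nor the last nonempty piece of its cake. Let $A(y)$ be the set of cakes with at least $w-5$ inner pieces in $y$. For $i\in A(y)$, choose an inner piece of length at most $1/(w-5)$, call it the \emph{target}, and let $G_i$ consist of all other pieces of cake $i$. Assign this test to $y$ if $|A(y)|\ge\kappa$, and assign no test otherwise.

Suppose that $p$ selections from $\supp F(x)$ give all pieces a load of at least $\ell$. Since $\ell\ge1$, no piece of $x$ is empty, and so at most $k$ cuts lie at any one point. One of the windows $W_1,\dots,W_{J-1}$, say $W_j$, has at most $r$ players attached. As $(J-1)K\le k(n-1)$, this window contains at least $K$ cuts, and at least $K-2k$ of them lie in its interior. Thus $W_j$ has positive length, and $y^j$ has at least $K-k$ nonempty pieces, of which at least $K-3k$ are inner.

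An inner piece of $y^j$ is an interval $I_{i,s}$ contained in $W_j$. It is empty in the divisions defined by all other windows, so only players attached to $W_j$ use it. Since all loads are positive, each cake has at most $r$ inner pieces in $y^j$.

Let $y'$ be the point that Theorem \ref{sampling} provides for $y^j$. The selections of the players attached to $W_j$ lie in $B(y')$, so every inner piece of $y^j$ is nonempty in $y'$. Hence $y'$ has at least $K-5k=k(w-5)$ inner pieces. Since $B(y')\subseteq B(y^j)$, these are also inner in $y^j$, and so each cake has at most $r$ of them. It follows that
\[
k(w-5)\le k(w-6)+r\,|A(y')|.
\]
Thus $|A(y')|\ge k/r$, and $y'$ has been assigned a test.

Extend the selections of the players attached to $W_j$ to a sequence of $r$ elements of $\supp g(y^j)$. This set passes the test at $y'$, so some target is avoided by at least $r-c$ terms of the sequence. The target is inner in $y^j$, so no player attached to another window uses it. Its load is therefore at most $c<\ell$, a contradiction.
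\end{proof}

\section{Covering shifts and sharing pieces}\label{sec:cor}

We now derive the corollaries, with $M=1+p/n+\ln k$ and with $C$ as in Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{shifts}]
Put $\alpha=\ln\frac n{n-1}$, so that $1\le n\alpha\le2$. With $[\ell,u]=[1,p]$ we have $\pi=e^{-\alpha p}$. Since $\ln\ln k\ge\ln\ln3>0$, we can choose an absolute constant $C'$ so large that
\[
C'\ln\ln k\ge2\qquad\text{and}\qquad(\ln k)^{C'}\ge\big((C'+4)\ln k\big)^C
\]
for all $k\ge3$.

Adding employees never uncovers a shift, so for the first statement we may assume that $p=\lceil(\ln k+C'\ln\ln k)/\alpha\rceil$. Then $p\ge n$ and $M\le(C'+4)\ln k$. Hence $k\pi\le(\ln k)^{-C'}\le M^{-C}$, and Theorem \ref{main}(a) applies.

For the second statement take $p=\lfloor(\ln k-C'\ln\ln k)/\alpha\rfloor$. If $p<n$, there is nothing to prove. Otherwise $M\le3\ln k$ and $k\pi\ge(\ln k)^{C'}\ge M^C$. Give every candidate the preference from Theorem \ref{main}(b).
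\end{proof}

\begin{proof}[Proof of Corollary \ref{sharing}]
(a) Take $p=n$ and $\ell=0$, so that $M=2+\ln k$. For $1\le c\le n$,
\[
\frac1{e\,c^c}\le\Pr\big(\Bin(n,1/n)\ge c\big)\le\frac1{c!}.
\]
Fix $0<\varepsilon<1$ and put $h=\ln k/\ln\ln k$. If $u=\min\{n,\lceil(1+\varepsilon)h\rceil\}$, then $k\pi\le k^{-\varepsilon+o(1)}$. If $u=\min\{n,\lfloor(1-\varepsilon)h\rfloor\}-1$, then $k\pi\ge k^{\varepsilon-o(1)}$. The two parts of Theorem \ref{main} give the result.

(b) Now $M=k^{o(1)}$. Fix $\gamma>0$ and put $t=\gamma\sqrt{2\lambda(1-1/n)\ln k}$, so that $t=o(\lambda)$. Take $\ell=\lceil\lambda-t\rceil$ and $u=\lfloor\lambda+t\rfloor$. The usual estimate for binomial tails, which follows from Stirling's formula, gives
\[
\ln\pi=-(1+o(1))\frac{t^2}{2\lambda(1-1/n)}+O(\ln M)=-(\gamma^2+o(1))\ln k.
\]
So Theorem \ref{main}(a) applies when $\gamma>1$, and Theorem \ref{main}(b) applies when $\gamma<1$.
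\end{proof}

\section{Renting rooms for money}\label{sec:money}

Our last construction is explicit. It uses the classical fact that any $r$ hyperplanes of an $r$-dimensional projective space have a common point.

\medskip
\noindent{\bf Theorem \ref{money}.} \emph{Let $r\ge2$ and $k\ge2(2r)^r$, and consider $k$ buildings with two rooms each. There is a valuation $v:[2]^k\to\{0,1\}$ such that, whatever the rents, $r$ tenants who each choose a selection maximizing $v$ minus its total rent leave some room vacant.}

\begin{proof}
Choose a prime $q$ with $r\le q\le2r$. The projective space of dimension $r$ over $\mathbb F_q$ has fewer than $2q^r\le k$ points, and we identify them with some of the buildings. Represent a selection by the set $S\subseteq[k]$ of buildings in which it uses the first room. Let $v(S)=1$ if $S$ contains a hyperplane, and $v(S)=0$ otherwise.

Given rents, let $z_i$ be the rent of the first room of building $i$ minus the rent of the second. Each tenant maximizes $v(S)-z(S)$, where $z(S)=\sum_{i\in S}z_i$. Suppose that maximizers $S_1,\dots,S_r$ occupy all rooms. Then their union is $[k]$ and their intersection is empty. Every $i$ is missing from some maximizer and $v$ is monotone, so $z_i\ge0$.

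Any $r$ hyperplanes meet, so some $S_j$ has $v(S_j)=0$. The maximum of $v(S)-z(S)$ is therefore at most $0$, and it equals $0$ because $S=\emptyset$ is available. Consequently $z(S_j)=v(S_j)$ for all $j$, and
\[
z([k])\le\sum_jz(S_j)\le r-1.
\]
It also follows that $z(H)\ge1$ for every hyperplane $H$. Each point lies in less than a $1/q$ fraction of the hyperplanes. Averaging over $H$ gives $z([k])\ge q\ge r$, a contradiction.
\end{proof}

If rents are nonnegative and the two rents in each building add up to a fixed amount greater than $1$, then these tenants are lazy, with rents in the role of lengths. So Theorem \ref{money} is a lower bound within the model of this paper, and by Corollary \ref{shifts} it is optimal up to a factor $O(\ln\ln k)$.

\end{document}
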